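\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathrm D}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathsf F}
\newcommand{\K}{\mathsf K}
\newcommand{\B}{\mathsf B}
\newcommand{\bF}{\mathbb F}
\newcommand{\hR}{\widehat R}
\newcommand{\umu}{{\underline\mu}}
\newcommand{\uN}{{\underline N}}
\newcommand{\unu}{{\underline\nu}}
\newcommand{\ev}{e_{\mathrm v}}
\newcommand{\Lotimes}{\otimes^{\mathrm L}}
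\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\RHOM}{RHOM}
\DeclareMathOperator{\Perf}{Perf}

\title[Parabolic Verma modules and categorical braid actions]{Tensor products of parabolic Verma modules and categorical braid group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We categorify every tensor product of parabolic Verma modules, integrable modules included, over an arbitrary symmetrizable quantum Kac--Moody algebra. The full braid group acts strongly on these categories, commutes with the categorical action of the quantum group, and lifts the $R$-matrix. For $\slt$ and a single Verma factor on the left, our categories are the derived categories of the dg-enhanced KLRW algebras of Lacabanne, Naisse and Vaz.
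\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Link homologies and higher Schur--Weyl dualities both rest on a lift of the $R$-matrix to derived equivalences. For integrable modules such a lift exists in every type, while for Verma modules it has been confined to $\slt$. In this paper we construct it for arbitrary tensor products of parabolic Verma modules over any symmetrizable Kac--Moody algebra $\g$.

\subsection{State of the art}

\subsubsection{Integrable modules}
Webster \cite{Web} categorified tensor products of integrable highest weight modules by means of KLRW algebras, and constructed a braid group action on their derived categories. Sheaf-theoretic categorifications of these tensor products, by localization on a framed quiver, are given in \cite{FL,LWX}.

\subsubsection{Verma modules}
Naisse and Vaz \cite{NV} categorified a single parabolic Verma module for any $\g$. For $\slt$, Lacabanne, Naisse and Vaz \cite{LNV} categorified $M(\lambda)\otimes V(N_1)\otimes\dots\otimes V(N_r)$ using dg-algebras $T^{\lambda,\uN}$. They also outlined an extension to general $\g$, with one Verma factor on the left. Dupont and Naisse \cite{DN} then treated all tensor products of Verma and integrable modules for $\slt$.

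\subsubsection{Braidings}
When all $N_k$ equal $1$, the double braiding of the first two factors is lifted in \cite{LNV} to an autoequivalence satisfying the blob relations. The closest result to ours is due to Guicardi \cite[Theorem~1.1]{Gui}. On the $\slt$ categories of \cite{DN} he constructs invertible functors satisfying the braid relations, for all the standard generators except the first one. We know of no categorified braiding involving a Verma module beyond $\slt$.

\subsection{The work in this paper}

Let $\umu=(\mu_1,\dots,\mu_r)$ label arbitrary parabolic Verma modules $M(\mu_k)$ (Definition~\ref{def:label}). Their highest weights may be generic or integral, and any factor may be an integrable module. Instead of adding generators to a KLRW algebra, we keep the affine KLRW algebra and impose the violating condition on homology. This defines a full subcategory $\cD^\umu$ of its derived category. We write $\cD^\umu_c$ for the compact objects, and $\bF$ for the field of rational functions in $q$ and the generic highest weights.

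\subsubsection{Categorification of tensor products (Sections \ref{sec:alg} and \ref{sec:cat})}

\begin{mthm}\label{A}
The category $\cD^\umu$ carries functors $\E_i,\F_i,\K_i^{\pm1}$, with the KLR algebra acting on products of the $\F_i$, and
\[
\cone(\F_j\E_i\to\E_i\F_j)\cong\delta_{ij}\cone\Bigl(\bigoplus_{p\ge0}q_i^{1+2p}\K_i\to\bigoplus_{p\ge0}q_i^{1+2p}\K_i^{-1}\Bigr).
\]
They induce an isomorphism of $U_q(\g)$-modules
\[
K_0(\cD_c^\umu)\otimes\bF\cong M(\mu_1)\otimes\dots\otimes M(\mu_r).
\]
\end{mthm}

\subsubsection{The braid group action (Sections \ref{sec:braid} and \ref{sec:R})}

\begin{mthm}\label{B}
For all $1\le k<r$ there are equivalences $\B_k:\cD^\umu\to\cD^{s_k\umu}$. They generate a strong action of the braid group on $r$ strands, commute with $\E_i,\F_i,\K_i$, and act on Grothendieck groups as the $R$-matrix of the factors $k$ and $k+1$.
\end{mthm}

If all the factors are the universal Verma module, the Grothendieck group contains the Lawrence--Krammer--Bigelow representation \cite{JK}. The action is then faithful, by \cite{Big,Kra}.

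The main point is to resolve the braiding bimodules by projectives. After passing to the associated graded for the number of crossings, the resolution becomes the cellular complex of a convex cone in the braid arrangement. A single convexity lemma then gives both the braid relations and invertibility. The same resolution gives the eigenvalues of the braiding.

\begin{mthm}\label{C}
Filter $\cD^\umu_c$ by the number $n$ of black strands between the colored strands $k$ and $k+1$. Then $\B_k^2$ preserves the filtration. On the $n$-th subquotient it sends each generator to itself, with homological shift $[2n]$ and an explicit grading shift.
\end{mthm}

For $\mathfrak{sl}_m$ and $M(\mu)\otimes V^{\otimes(r-1)}$, with $V$ the vector representation, these shifts are the eigenvalues in the Ariki--Koike relations (Corollary~\ref{cor:AK}).

\subsubsection{Comparison with dg-enhanced KLRW algebras (Section \ref{sec:comp})}

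\begin{mthm}\label{D}
If all the factors are integrable, $\cD^\umu$ is the derived category of Webster's algebra. If $\g=\slt$ and $\umu=(\lambda,N_1,\dots,N_r)$ with $\lambda$ generic, then $\cD^\umu\simeq\D(T^{\lambda,\uN},0)$, compatibly with $\E$ and $\F$.
\end{mthm}

Thus Theorem~\ref{A} extends the categorification theorem of \cite{LNV}. Theorem~\ref{B} makes the braid group of type $B$ act on the categories of that paper for arbitrary $N_k$, through $\B_1^2,\B_2,\dots,\B_r$.

\subsubsection{Sources of the methods}
The braiding bimodules are affine versions of Webster's \cite{Web,Web2}, and treating colored strands as framing vertices is standard. Writing $\F_i$ as a cone between left and right induction follows Kang--Kashiwara \cite{KK} and Vera \cite{Ver}. Our resolution combines the cellular resolutions of Bayer--Sturmfels \cite{BS} with the combinatorics of Salvetti's complex \cite{Sal}. Related equivalences for hyperplane arrangements appear in \cite{BLPW}. Deformations of dgKLRW algebras were already used in \cite{DN}.

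\subsection{Possible future directions}

Theorem~\ref{C} is a statement about objects. We do not prove the cyclotomic relation as an isomorphism of functors, so the categorification of Ariki--Koike algebras asked for in \cite[\S1.3]{LNV} is not obtained here. We do not construct cups and caps. Nor do we identify our braiding functors with those of \cite{LNV,Gui} beyond their action on Grothendieck groups.

\section{Quantum groups and parabolic Verma modules}

Fix a symmetrizable generalized Cartan matrix $(c_{ij})_{i,j\in I}$ with $I$ finite. Put $(\alpha_i|\alpha_j)=d_ic_{ij}$ and $q_i=q^{d_i}$. Let $\Gamma$ be the free abelian group on $q$ and finitely many formal variables, written multiplicatively, and let $\bF$ be the fraction field of $\mathbb Z[\Gamma]$. The $\bF$-algebra $U_q(\g)$ is generated by $E_i,F_i,K_i^{\pm1}$ with the usual relations. As in \cite{LNV}, its coproduct is
\begin{equation}\label{eq:coprod}
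\Delta K_i=K_i\otimes K_i,\qquad \Delta E_i=E_i\otimes1+K_i^{-1}\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i+1\otimes F_i .
\end{equation}

\begin{defn}\label{def:label}
A \emph{label} $\mu$ consists of a subset $J\subset I$ and elements $\lambda_i\in\Gamma$ for $i\in I$, such that $\lambda_i=q_i^{N_i}$ with $N_i\in\mathbb N$ whenever $i\in J$. The \emph{parabolic Verma module} $M(\mu)$ is generated by a vector $v_\mu$ subject to $E_iv_\mu=0$ and $K_iv_\mu=\lambda_iv_\mu$ for all $i$, and $F_i^{N_i+1}v_\mu=0$ for $i\in J$.
\end{defn}

Thus $M(\mu)=U_q^-/\sum_{i\in J}U_q^-F_i^{N_i+1}$. It is a Verma module if $J=\emptyset$, and the irreducible integrable module if $J=I$. We say that $F_{i_n}\cdots F_{i_1}v_\mu$ has \emph{depth} $\nu=\sum_k\alpha_{i_k}=\sum_i\nu_i\alpha_i$, and we put $|\nu|=n$.

The $R$-matrix $\check R:M(\mu)\otimes M(\mu')\to M(\mu')\otimes M(\mu)$ is the composite of the quasi-$R$-matrix $\Theta\in U_q^-\widehat\otimes U_q^+$, a diagonal operator and the flip \cite[Ch.~32]{Lus}. We normalize it so that the diagonal operator is $q^{-(\nu|\nu')}\prod_i(\lambda'_i)^{\nu_i}\lambda_i^{\nu'_i}$ in depths $(\nu,\nu')$. It is $U_q(\g)$-linear, and for $m$ of depth $\nu$ we have
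\begin{equation}\label{eq:R}
\check R(m\otimes v_{\mu'})=\prod_i(\lambda_i')^{\nu_i}\;v_{\mu'}\otimes m .
\end{equation}
These two properties characterize $\check R$, because $M(\mu)\otimes v_{\mu'}$ generates the tensor product under the $F_i$.

\section{Affine KLRW algebras with Verma labels}\label{sec:alg}

\subsection{Conventions}
Let $\Bbbk$ be a field. Algebras and modules are $\Gamma$-graded, and $gM$ is the shift of $M$ by $g\in\Gamma$. Complexes are graded homologically. Derived categories carry their dg-enhancements and all our functors come from complexes of bimodules, so natural transformations have cones. Subcategories generated by a set of objects are understood to be closed under grading shifts.

\subsection{The algebras}
Let $\cC$ be a finite set of \emph{colors}, each with a label $\mu_a=(J_a,(\lambda_{a,i})_i)$. The elements of $I$ are \emph{black} letters. A \emph{word} is a sequence in $I\sqcup\cC$ containing every color exactly once. Its depth is the sum of the simple roots of its black letters. Put
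\[
f_{a,i}(x)=\begin{cases}x^{N_{a,i}},&i\in J_a,\\0,&i\notin J_a.\end{cases}
\]
For $i\ne j$ in $I$, let $Q_{ij}(x,y)=x^{-c_{ij}}+y^{-c_{ji}}$ if $c_{ij}\neq0$, and $Q_{ij}=1$ otherwise. Let $Q_{ii}=0$. For colors $a\neq b$, let $Q_{ia}(x,y)=Q_{ai}(y,x)=f_{a,i}(x)$ and $Q_{ab}=1$.

\begin{defn}
The algebra $\hR$ is generated by orthogonal idempotents $e(w)$ indexed by words, dots $x_k$ and crossings $\psi_k$. The dots commute with each other and with the $e(w)$, and $x_ke(w)=0$ if $w_k$ is a color. We have $\psi_ke(w)=e(s_kw)\psi_k$, distant generators commute, and
\begin{equation}\label{eq:KLR}
\begin{gathered}
(\psi_kx_k-x_{k+1}\psi_k)e(w)=(x_k\psi_k-\psi_kx_{k+1})e(w)=\delta_{w_k,w_{k+1}}e(w),\\
\psi_k^2e(w)=Q_{w_kw_{k+1}}(x_k,x_{k+1})e(w),\\
(\psi_k\psi_{k+1}\psi_k-\psi_{k+1}\psi_k\psi_{k+1})e(w)=\delta_{w_k,w_{k+2}}\tfrac{Q_{w_kw_{k+1}}(x_k,x_{k+1})-Q_{w_kw_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}e(w).
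\end{gathered}
\end{equation}
A dot on $i$ has degree $q_i^2$. A crossing has degree $q^{-(\alpha_i|\alpha_j)}$ between $i$ and $j$, degree $\lambda_{a,i}$ between $i$ and $a$, and degree $1$ between two colors.
\end{defn}

The algebra is the direct sum of its components of fixed depth, and we work in one depth at a time. For $\cC=\emptyset$ it is the KLR algebra $R$. For a module $M$ in depth $\nu$ we put
\[
\kappa_i(M)=q^{-(\alpha_i|\nu)}\prod_{a\in\cC}\lambda_{a,i}.
\]
This is the degree of a strand $i$ crossing all the strands of a word.

\subsection{Basis theorem}
For each permutation $z$ choose any reduced expression, and let $\psi_z$ be the corresponding product of crossings.

\begin{thm}[{\cite[Theorem 3.7]{Rou}}]\label{thm:basis}
The elements $x^{\mathbf n}\psi_ze(w)$, with $x^{\mathbf n}$ a monomial in the dots on black strands, form a basis of $\hR$. So do the elements $\psi_zx^{\mathbf n}e(w)$. For the filtration by the number of crossings, $G:=\gr\hR$ is presented by the same relations with the right-hand sides of \eqref{eq:KLR} replaced by $0$.
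\end{thm}

Rouquier's theorem holds over any commutative ring, for any polynomials with $Q_{st}(x,y)=Q_{ts}(y,x)$. It allows dots on colored strands, but these are central here and we have set them to zero. In each depth, $\hR$ is free of finite rank over the central polynomial ring $Z$ of polynomials that are symmetric in the dots of each black letter.

For a total order $\sigma$ on $\cC$, let $e_\sigma$ be the sum of the $e(w)$ whose colors appear in the order $\sigma$. Put
\[
A_\sigma:=e_\sigma\hR e_\sigma,\qquad B_{\rho\sigma}:=e_\rho\hR e_\sigma,\qquad P(w):=A_\sigma e(w).
\]
The \emph{affine KLRW algebra} $A_\sigma$ depends only on the sequence $\umu$ of labels read in the order $\sigma$. It is presented by the generators and relations that involve no crossing of two colors. Indeed, the usual straightening never creates such a crossing, so the algebra with this presentation is spanned by the basis of $A_\sigma$.

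A word is \emph{violating} if its first letter is black. Let $\ev$ be the sum of the violating idempotents and $\bar A_\sigma=A_\sigma/A_\sigma\ev A_\sigma$. If there is only one color $a$, the presentation gives
\begin{equation}\label{eq:onecolor}
\bar A_a=R\big/\bigl(f_{a,w_1}(x_1)e(w)\bigr)_w .
\end{equation}

\subsection{Induction and restriction}
For disjoint sets of colors, juxtaposition gives a non-unital map $A_\sigma\otimes A_{\sigma'}\to A_{\sigma\sigma'}$. Write $M\circ N$ for the module induced from $M\otimes N$. Let $\Res_iM$ (resp.\ $\Res'_iM$) be the sum of the $e(w)M$ with $w$ ending (resp.\ beginning) in $i$. It is a module over the algebra on the remaining strands, and the dot on the removed strand gives an endomorphism $x$ of it. These functors are right adjoint to $-\circ P(i)$ and $P(i)\circ-$ respectively.

\begin{lem}\label{lem:shuffle}
\begin{enumerate}
\item The product $\circ$ is exact and associative, and $P(w)\circ P(w')=P(ww')$. We have $e(w)(M\circ N)=\bigoplus_z\psi_z(e(w')M\otimes e(w'')N)$, where $z$ runs over the ways of writing $w$ as a shuffle of words $w',w''$.
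\item There are natural isomorphisms
$B_{\rho\rho',\sigma\sigma'}\Lotimes(M\circ N)\cong(B_{\rho\sigma}\Lotimes M)\circ(B_{\rho'\sigma'}\Lotimes N)$.
\item There are natural exact sequences, compatible with $x$,
\begin{gather}
0\to M\circ\Res_iN\to\Res_i(M\circ N)\to\kappa_i(N)\,(\Res_iM)\circ N\to0,\label{eq:MR}\\
0\to(\Res'_iM)\circ N\to\Res'_i(M\circ N)\to\kappa_i(M)\,M\circ\Res'_iN\to0.\label{eq:ML}
\end{gather}
If $N=P(j)$ and we forget $x$, then \eqref{eq:MR} splits naturally.
\end{enumerate}
\end{lem}

\begin{proof}
Fix the depths of the two factors. Theorem~\ref{thm:basis} gives
\begin{equation}\label{eq:shuffle}
e(w)\hR\,(e_\sigma\otimes e_{\sigma'})=\bigoplus_z\psi_z\bigl(e(w')\hR e_\sigma\otimes e(w'')\hR e_{\sigma'}\bigr).
\end{equation}
If the colors of $w$ are in the order $\sigma\sigma'$, this is a projective right $A_\sigma\otimes A_{\sigma'}$-module, whence (1). If they are in the order $\rho\rho'$, it shows that multiplication
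\[
A_{\rho\rho'}\otimes_{A_\rho\otimes A_{\rho'}}(B_{\rho\sigma}\otimes B_{\rho'\sigma'})\to B_{\rho\rho',\sigma\sigma'}(e_\sigma\otimes e_{\sigma'})
\]
is bijective, whence (2).

Part (3) is the Mackey filtration of \cite[Proposition 2.18]{KL1}. The shuffles whose last strand comes from $N$ span the submodule in \eqref{eq:MR}. In the other shuffles the last strand of $M$ crosses all the strands of $N$. Sliding a dot or a crossing past this strand, or a dot along it, creates only error terms whose last strand comes from $N$. This identifies the quotient. The sequence \eqref{eq:ML} is the mirror image. For $N=P(j)$, the crossing of the last two strands commutes with the algebra on the other strands, and so it induces a splitting.
\end{proof}

\begin{rem}\label{rem:base}
This section and Proposition~\ref{prop:L} below remain valid for arbitrary polynomials $f_{a,i}$ over a commutative ring. One forgets the grading if they are not homogeneous, and one only forms products $M\circ N$ in which a factor is flat over the ring.
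\end{rem}

\section{A categorification of $M(\mu_1)\otimes\dots\otimes M(\mu_r)$}\label{sec:cat}

Let $\cD^\umu=\cD_\sigma\subset\D(A_\sigma)$ be the full subcategory of complexes $M$ with $\ev M$ acyclic. Equivalently, $\Res'_iM\simeq0$ for all $i$. Let $\cV$ be the localizing subcategory generated by the $P(w)$ with $w$ violating. The inclusion of $\cD_\sigma$ has a left adjoint $L$ with kernel $\cV$ (see \S\ref{app:loc}). Note that $P(i)\circ M\in\cV$ for every $M$, and that $-\circ N$ preserves $\cV$.

\subsection{Categorical action}
The functor $\Res_i$ preserves $\cD_\sigma$. For $M\in\cD_\sigma$ of fixed depth we define
\[
\F_iM=L(M\circ P(i)),\qquad \E_iM=q_i^{-1}\kappa_i(M)^{-1}\Res_iM,\qquad \K_iM=\kappa_i(M)M .
\]
Then $\F_i$ is left adjoint to $\Res_i$. Since $\F_{i_n}\cdots\F_{i_1}M=L(M\circ P(i_1\dots i_n))$, the KLR algebra acts on these products.

\begin{prop}\label{prop:L}
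\begin{enumerate}
\item We have $\cD_\sigma\circ\cD_{\sigma'}\subset\cD_{\sigma\sigma'}$. For a new color $a$, we have $L(M\circ P(a))\cong LM\circ P(a)$.
\item For $M\in\cD_\sigma$ there is a natural distinguished triangle
\begin{equation}\label{eq:F}
\kappa_i(M)\,P(i)\circ M\xrightarrow{\ \theta\ }M\circ P(i)\to\F_iM\to .
\end{equation}
\item Let $w$ have $h$ black letters. Then $LP(w)$ is represented by a complex in degrees $0,\dots,h$. Its term in degree $0$ is $P(w)$, and its other terms are finite sums of shifts of $P(w')$ with $w'$ violating. In particular $H_0(LP(w))=\bar A_\sigma e(w)$.
\end{enumerate}
\end{prop}

\begin{proof}
The first claim of (1) follows from \eqref{eq:ML}. Hence $-\circ P(a)$ preserves both $\cD$ and $\cV$, which gives the second.

Let $M\in\cD_\sigma$. By \eqref{eq:ML} there are natural $x$-linear quasi-isomorphisms
\[
\Res'_j(M\circ P(i))\simeq\delta_{ij}\,\kappa_i(M)\,\Bbbk[x]\otimes M,\qquad \Res'_j(P(i)\circ M)\simeq\delta_{ij}\,\Bbbk[x]\otimes M.
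\]
Let $\theta$ be adjoint to the inclusion $\kappa_i(M)M\to\Res'_i(M\circ P(i))$ of the constant polynomials. On homology, $\Res'_i\theta$ is a $\Bbbk[x]$-linear endomorphism of $\Bbbk[x]\otimes H(M)$ which is the identity on $H(M)$. It is therefore an isomorphism, and $\cone(\theta)\in\cD_\sigma$. As the source of $\theta$ lies in $\cV$, the cone is $L(M\circ P(i))$.

Part (3) follows by induction on the length of $w$. We use (1) if the last letter is a color and (2) if it is black.
\end{proof}

So $L$ preserves perfect complexes, and the compact objects of $\cD_\sigma$ are the perfect complexes that it contains.

\begin{thm}\label{thm:comm}
The isomorphism of cones in Theorem~\ref{A} holds.
\end{thm}

\begin{proof}
Let $M\in\cD_\sigma$, and abbreviate $\kappa_i=\kappa_i(M)$ and $M'=\delta_{ij}\Bbbk[x]\otimes M$, where $x$ has degree $q_i^2$. By \eqref{eq:MR} and its splitting,
\[
L\Res_i(P(j)\circ M)\cong\kappa_iM',\qquad L\Res_i(M\circ P(j))\cong q^{-(\alpha_i|\alpha_j)}\F_j\Res_iM\oplus M'.
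\]
Applying $L\Res_i$ to the triangle \eqref{eq:F} for $j$ thus gives a natural triangle
\[
\kappa_i^2M'\to q^{-(\alpha_i|\alpha_j)}\F_j\Res_iM\oplus M'\to\Res_i\F_jM\to .
\]
By the octahedral axiom,
\[
\cone\bigl(q^{-(\alpha_i|\alpha_j)}\F_j\Res_iM\to\Res_i\F_jM\bigr)\cong\cone(\kappa_i^2M'\to M').
\]
It remains to shift by $q_i^{-1}q^{(\alpha_i|\alpha_j)}\kappa_i^{-1}$.
\end{proof}

\subsection{Characters}
The \emph{character} of a finite-dimensional module $S$ is the function $w\mapsto\dim_\Gamma e(w)S\in\mathbb Z[\Gamma]$. We use the following known results.
\begin{itemize}
\item[(K1)] Simple graded $R$-modules are absolutely simple. Taken up to shift, they have linearly independent characters. The classes $[P(w)]\in K_0(R)$ satisfy the quantum Serre relations \cite{KL1,KL2}.
\item[(K2)] For a dominant weight $\Lambda$, the cyclotomic quotient $R^\Lambda=R/(x_1^{\Lambda_{w_1}}e(w))_w$ categorifies the integrable module $V(\Lambda)$, with $[R^\Lambda e(i_1\dots i_n)]=F_{i_n}\cdots F_{i_1}v_\Lambda$. In particular, its number of simple modules in depth $\nu$, up to shift, is the dimension of $V(\Lambda)$ in depth $\nu$ \cite{KK,Web}.
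\end{itemize}
Let $a_1,\dots,a_r$ be the colors in the order $\sigma$. The \emph{type} of a word $u_0a_1u_1\cdots a_ru_r$ is the sequence $\unu=(\nu_0,\dots,\nu_r)$ of depths of the $u_k$. Its \emph{shape} is $(|\nu_0|,\dots,|\nu_r|)$. We order shapes lexicographically.

\begin{lem}\label{lem:span}
The classes $[P(w)]$ span $K_0(\Perf A_\sigma)\otimes\bF$.
\end{lem}

\begin{proof}
In each depth, $A_\sigma$ is finite over $Z$. So $K_0(\Perf A_\sigma)$ is free over $\mathbb Z[\Gamma]$, with a basis dual to the simple modules, which are finite-dimensional. Since $\HOM(P(w),S)=e(w)S$, it suffices to show that the simple modules, taken up to shift, have linearly independent characters.

Let $e_\unu$ be the sum of the idempotents of type $\unu$. The algebra $e_\unu A_\sigma e_\unu$ is spanned by $R_\unu=R_{\nu_0}\otimes\dots\otimes R_{\nu_r}$ together with elements that factor through words of larger shape. Indeed, consider a permutation in which some black strand changes region between the colored strands. It has a reduced expression passing through a word where each black strand lies in the leftmost of its initial and final regions, and this word has larger shape.

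Suppose that $S$ is simple and that $\unu$ has maximal shape subject to $e_\unu S\ne0$. Then $e_\unu S$ is a simple $R_\unu$-module, and it determines $S$. Given a non-trivial relation among characters of simple modules, choose a type of maximal shape occurring in any of these modules. Restricting to words of this type gives a non-trivial relation among characters of distinct simple $R_\unu$-modules. This contradicts (K1).
\end{proof}

\subsection{The categorification theorem}
Put $K_\sigma=K_0(\cD^\umu_c)\otimes_{\mathbb Z[\Gamma]}\bF$. It is a direct summand of $K_0(\Perf A_\sigma)\otimes\bF$, with projection $[L]$. We write the product induced by $\circ$ as juxtaposition.

The functor $\Res_i$ need not preserve perfect complexes. By \eqref{eq:MR}, the functor $\cone(x:q_i^2\Res_i\to\Res_i)$ does preserve them. Let $\partial_i$ be the map that it induces, divided by $1-q_i^2$. The operator on $K_\sigma$ induced by $\E_i$ is, by definition, $E_i=q_i^{-1}\partial_iK_i^{-1}$. We also put $F_i=[\F_i]$ and $K_i=[\K_i]$.

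\begin{thm}\label{thm:K0}
The assignment $F_{i_n}\cdots F_{i_1}v_{\mu_a}\mapsto[LP(a\,i_1\dots i_n)]$ defines a map $\Phi_a:M(\mu_a)\to K_a$. The product
\[
\Phi:M(\mu_1)\otimes\dots\otimes M(\mu_r)\to K_\sigma,\qquad m_1\otimes\dots\otimes m_r\mapsto\Phi_{a_1}(m_1)\cdots\Phi_{a_r}(m_r),
\]
is an isomorphism that intertwines $E_i$, $F_i$ and $K_i$.
\end{thm}

\begin{proof}
\emph{The map is equivariant.} Let $p_j=[P(j)]$. For homogeneous classes, with $m\in K_\sigma$ in the first formula, \eqref{eq:F} and \eqref{eq:MR} give
\[
F_jm=mp_j-\kappa_j(m)p_jm,\qquad \partial_i(mn)=m\,\partial_in+\kappa_i(n)(\partial_im)n,\qquad \partial_ip_j=\frac{\delta_{ij}}{1-q_i^2}.
\]
Substituting, we find
\[
\partial_iF_j-q^{-(\alpha_i|\alpha_j)}F_j\partial_i=\delta_{ij}\frac{1-K_i^2}{1-q_i^2},
\qquad\text{that is,}\qquad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\]
The same formulas give
\[
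F_i(mn)=(F_im)(K_in)+m(F_in),\qquad E_i(mn)=(E_im)n+(K_i^{-1}m)(E_in),
\]
in agreement with \eqref{eq:coprod}.

The operators $F_i$ satisfy the Serre relations by (K1). For $i\in J_a$, the algebra \eqref{eq:onecolor} vanishes in depth $(N_{a,i}+1)\alpha_i$ by (K2) for $\slt$. Hence $P(a\,i^{N_{a,i}+1})\in\cV$, and $\Phi_a$ is well defined. It commutes with $F_i$ and $K_i$. It commutes with $E_i$ by the commutator relation, since $E_i[P(a)]=0$. So $\Phi$ is equivariant.

\emph{The map is surjective.} By Lemma~\ref{lem:span}, the classes $[LP(w)]$ span $K_\sigma$. We have $LP(wi)=\F_iLP(w)$ and $LP(wa)=LP(w)\circ P(a)$. By induction on the length of $w$, these classes lie in the image.

\emph{The map is injective.} Fix a depth $\nu$. Choose dominant weights $\Lambda_a$ with $\Lambda_{a,i}=N_{a,i}$ for $i\in J_a$, and $\Lambda_{a,i}\ge|\nu|$ otherwise. Then $M(\mu_a)$ and $V(\Lambda_a)$ have the same dimension in each depth $\le\nu$. By \eqref{eq:onecolor}, every $R^{\Lambda_a}$-module is an $\bar A_a$-module.

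Consider the modules $S_1\circ\dots\circ S_r$ of total depth $\nu$, where $S_k$ is a simple $R^{\Lambda_{a_k}}$-module of some depth $\nu_k$, taken up to shift. They lie in $\cD_\sigma$. By (K2), their number is the dimension of the source of $\Phi$ in depth $\nu$.

In a word of $S_1\circ\dots\circ S_r$, the black strands of $S_k$ lie to the right of $a_k$. So its shape is at most $(0,|\nu_1|,\dots,|\nu_r|)$, with equality only for concatenations. Together with (K1), this shows that the characters of these modules are linearly independent.

Each such module $S$ defines a semilinear functional on $K_\sigma$, the graded Euler characteristic of $\RHOM(-,S)$. It sends $[LP(w)]$ to $\dim_\Gamma e(w)S$, so these functionals are independent. Hence $K_\sigma$ has at least the dimension of the source of $\Phi$ in each depth.
\end{proof}

Theorems \ref{thm:comm} and \ref{thm:K0} prove Theorem~\ref{A}.

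\section{Braiding functors}\label{sec:braid}

Given three total orders $\pi,\pi',\pi''$ on a set, we say that $\pi'$ lies \emph{between} $\pi$ and $\pi''$ if every pair ordered in the same way by $\pi$ and $\pi''$ is ordered in that way by $\pi'$.

\subsection{A convexity lemma}
Fix a word $w$ with $n$ letters, whose colors appear in the order $\tau$. Fix any order $\sigma$ of the colors. Number the strands of $w$ by $1,\dots,n$. For a total order $\pi$ on the strands, write $w_\pi$ for the rearranged word and $\bar\pi$ for the induced order of the colors. Let $\Inv(\pi)$ be the set of pairs $s<t$ that $\pi$ reverses.

The hyperplanes $y_s=y_t$ cut $\mathbb R^n$ into relatively open faces. For a face $\phi$, let $\pi_\phi$ order the strands by increasing $y_s$ on $\phi$, breaking ties by \emph{decreasing} index. Put $w_\phi=w_{\pi_\phi}$ and $\Inv(\phi)=\Inv(\pi_\phi)$. Then
\[
\Inv(\phi)=\{s<t: y_s\ge y_t\text{ on }\phi\}.
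\]
In particular, $\Inv(\phi')\subset\Inv(\phi)$ whenever $\phi$ lies in the closure of $\phi'$.

Let $U$ be a non-empty open convex union of faces. Let $\Ch(U)$ be the complex with basis the faces in $U$, graded by codimension, together with one element $*$ in degree $-1$. Its differential is
\[
\phi\mapsto\sum_{\phi'}\varepsilon(\phi,\phi')\,\phi'.
\]
Here $\phi'$ runs over the faces of one dimension more that contain $\phi$ in their closure, $\varepsilon$ is the incidence sign, and every chamber is sent to $*$. Without $*$, this is the cellular complex computing the compactly supported cohomology of $U\cong\mathbb R^n$. Therefore $\Ch(U)$ is exact. We let $\pi_*$ be the natural order, so that $w_*=w$ and $\Inv(*)=\emptyset$.

Let $U_\sigma$ be the open cone where the coordinates of the colored strands are in the order $\sigma$. For an order $\pi$ on the strands, let $X(\pi)$ be the set of pairs $s<t$ that are not in $\Inv(\pi)$. Define $\Ch^\pi$ from $\Ch(U_\sigma)$ by keeping only those terms $\phi\to\phi'$ of the differential for which
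\[
\Inv(\phi)\cap X(\pi)=\Inv(\phi')\cap X(\pi).
\]

\begin{lem}\label{lem:convex}
If $\sigma$ lies between $\tau$ and $\bar\pi$, then $\Ch^\pi$ is exact.
\end{lem}

\begin{proof}
Write $X=X(\pi)$. It is a partial order on the strands, and its restriction to the colored strands is contained in $\sigma$. The union of $X$ and $\sigma$ has no cycle. Indeed, by transitivity of $X$, a cycle could be shortened to one through colored strands only, and that would be a cycle of $\sigma$. Hence, for every $Y\subset X$, the open convex set
\[
U_Y=U_\sigma\cap\{y_s<y_t\text{ for all }(s,t)\in X\setminus Y\}
\]
is non-empty. Its faces are the faces of $U_\sigma$ with $\Inv(\phi)\cap X\subset Y$.

The complex $\Ch^\pi$ is the direct sum of the complexes $\Ch_Y$ spanned by the basis elements with $\Inv(\phi)\cap X=Y$. The exact complex $\Ch(U_Y)$ has a filtration whose subquotients are the $\Ch_{Y'}$ with $Y'\subset Y$. By induction on $|Y|$, every $\Ch_Y$ is exact.
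\end{proof}

\subsection{Projective resolution of the braiding bimodules}
Let $\psi_{\pi',\pi}\in e(w_{\pi'})Ge(w_\pi)$ be the dotless reduced diagram that rearranges the strands from $\pi$ to $\pi'$. By Theorem~\ref{thm:basis} it does not depend on the reduced expression, and
\begin{equation}\label{eq:nil}
\psi_{\pi'',\pi'}\,\psi_{\pi',\pi}=\begin{cases}\psi_{\pi'',\pi},&\text{if $\pi'$ lies between $\pi$ and $\pi''$,}\\0,&\text{otherwise.}\end{cases}
\end{equation}
We abbreviate $\psi_{\pi_\phi,\pi_{\phi'}}$ to $\psi_{\phi,\phi'}$.

For an order $\rho$ of the colors, define a complex $C^\rho$. It has one summand $e_\rho Ge(w_\phi)$ for each basis element $\phi$ of $\Ch(U_\sigma)$, and its differential is right multiplication by the $\varepsilon(\phi,\phi')\psi_{\phi,\phi'}$. The sets $\Inv(\phi)$ decrease along the differential, so \eqref{eq:nil} shows that $d^2=0$. We shift the summand $\phi$ by $|\Inv(\phi)|$ in the crossing degree, and by the degree of $\psi_{\phi,*}$ in the $\Gamma$-grading. The differential is then homogeneous.

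\begin{lem}\label{lem:Crho}
If $\sigma$ lies between $\tau$ and $\rho$, then $C^\rho$ is exact.
\end{lem}

\begin{proof}
The space $e_\rho Ge(w_\phi)$ is free over the dots at the top, with basis the $\psi_{\pi,\pi_\phi}$ such that $\bar\pi=\rho$. The differential preserves $\pi$. By \eqref{eq:nil}, the product $\psi_{\pi,\pi_\phi}\psi_{\phi,\phi'}$ is non-zero exactly when $\Inv(\phi)\setminus\Inv(\phi')\subset\Inv(\pi)$. So $C^\rho$ is a direct sum of copies of the complexes $\Ch^\pi$ with $\bar\pi=\rho$, and Lemma~\ref{lem:convex} applies.
\end{proof}

Take $\rho=\sigma$. Then $C^\sigma$ is a finite projective resolution of $\gr(B_{\sigma\tau}e(w))$ over $\gr A_\sigma$, with the resolved module in degree $-1$. By \S\ref{app:filt} it lifts to a filtered projective resolution
\begin{equation}\label{eq:res}
\widetilde C\to B_{\sigma\tau}e(w),\qquad \widetilde C_p=\bigoplus_{\phi\subset U_\sigma,\ \operatorname{codim}\phi=p}P(w_\phi),
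\end{equation}
with the same shifts as above. The component of its differential from $\phi$ to $\phi'$ is right multiplication by an element with at most $|\Inv(\phi)|-|\Inv(\phi')|$ crossings. The leading term of this element is the corresponding component in $C^\sigma$.

\begin{thm}\label{thm:tilt}
\begin{enumerate}
\item If $\sigma$ lies between $\tau$ and $\rho$, multiplication is a quasi-isomorphism $B_{\rho\sigma}\Lotimes_{A_\sigma}B_{\sigma\tau}\to B_{\rho\tau}$.
\item For all $\sigma$ and $\tau$, the functor $B_{\sigma\tau}\Lotimes_{A_\tau}-:\D(A_\tau)\to\D(A_\sigma)$ is an equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The augmented complex $B_{\rho\sigma}\otimes_{A_\sigma}\widetilde C\to B_{\rho\tau}e(w)$ is filtered, with associated graded $C^\rho$. It is exact by Lemma~\ref{lem:Crho}, for every $w$.

(2) Write $B=B_{\sigma\tau}$, and consider the coaugmented complex
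\[
e(w)A_\tau\to\HOM_{A_\sigma}(\widetilde C,B).
\]
It is filtered. Its associated graded has summands $e(w_\phi)Ge_\tau$, and the differential is left multiplication by the $\varepsilon(\phi,\phi')\psi_{\phi,\phi'}$. Each summand is free over the dots at the bottom, with basis the $\psi_{\pi_\phi,\pi}$ such that $\bar\pi=\tau$.

By \eqref{eq:nil}, the product $\psi_{\phi,\phi'}\psi_{\pi_{\phi'},\pi}$ is non-zero exactly when $\Inv(\phi)\setminus\Inv(\phi')$ is disjoint from $\Inv(\pi)$. Now $\Inv(\pi)=X(\pi^{\op})$, where $\pi^{\op}$ is the opposite order. So the associated graded is a direct sum of copies of the duals of the complexes $\Ch^{\pi^{\op}}$. Every $\sigma$ lies between $\tau$ and $\tau^{\op}$, so these are exact by Lemma~\ref{lem:convex}.

Thus $B$ is perfect as a left module, and $A_\tau\to\RHOM_{A_\sigma}(B,B)$ is a quasi-isomorphism. Hence $B\Lotimes-$ is fully faithful.

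Turning diagrams upside down is an anti-involution of $\hR$ that exchanges $B_{\sigma\tau}$ and $B_{\tau\sigma}$. So $B$ is also perfect as a right module, and $A_\sigma\simeq\RHOM_{A_\tau^{\op}}(B,B)$. It follows that $A_\sigma$ lies in the thick subcategory generated by $\RHOM_{A_\tau^{\op}}(A_\tau,B)=B$. The functor is therefore essentially surjective.
\end{proof}

\section{A categorification of the $R$-matrix}\label{sec:R}

\subsection{The braid relations}
For $p\in\mathfrak S_r$, let $p\sigma$ be the order obtained from $\sigma$ by permuting positions. Put $\B_p=B_{p\sigma,\sigma}\Lotimes-$ and $\B_k=\B_{s_k}$. These functors depend only on $p$ and $\umu$.

\begin{proof}[Proof of Theorem~\ref{B}]
\emph{Commutation.} By Theorem~\ref{thm:tilt}, $\B_p$ is an equivalence. By Lemma~\ref{lem:shuffle}(2), it commutes with $N\circ-$ and $-\circ N$, naturally in the $R$-module $N$. Hence it commutes with the right adjoints $\Res'_i$ and $\Res_i$. So it restricts to an equivalence $\cD^\umu\to\cD^{p\umu}$ and commutes with $L$. It therefore commutes with $\E_i$, $\F_i$ and $\K_i$, compatibly with the action of the KLR algebra.

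\emph{The action.} If $\ell(pp')=\ell(p)+\ell(p')$, then $p'\sigma$ lies between $\sigma$ and $pp'\sigma$. Theorem~\ref{thm:tilt}(1) gives an isomorphism $\B_p\B_{p'}\cong\B_{pp'}$. For triples whose lengths add, these isomorphisms are associative, because the derived tensor products are concentrated in degree $0$ and multiplication in $\hR$ is associative. By Deligne's theorem \cite[\S1]{Del}, equivalences indexed by $\mathfrak S_r$ with such associative isomorphisms define a strong action of the braid group. We obtain an action on the product of the categories $\cD^{\umu'}$, where $\umu'$ runs over the rearrangements of $\umu$.

\emph{The $R$-matrix.} By Lemma~\ref{lem:shuffle}(2) and the definition of $\Phi$, it suffices to treat two colors $a,b$. The map $[\B_1]$ is $U_q(\g)$-linear, so it suffices to check \eqref{eq:R}.

In depth $\nu$, let $c$ be the diagram in which the strand $b$ runs from the bottom right to the top left across all the other strands. Its degree is $g=\prod_i\lambda_{b,i}^{\nu_i}$. Dots and crossings of the other strands slide through $c$ without error terms in \eqref{eq:KLR}, because the letter $b$ occurs only once. Right multiplication by $c$ thus defines a natural map
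\[
g\,P(b)\circ M\to\B_1(M\circ P(b)).
\]
By \eqref{eq:shuffle}, both sides are exact functors of the $A_a$-module $M$. Both are sums over the ways of inserting $b$ into a word of $M$ to the left of $a$. If $\ev M=0$, the letter $b$ can only be inserted at the far left, and the map is then bijective. By exactness, it is a quasi-isomorphism for every $M\in\cD_a$. This is \eqref{eq:R}.
\end{proof}

\subsection{Eigenvalues}
Fix $k$, and let $a,b$ be the colors in positions $k$ and $k+1$. Let $\cD^\umu_{\le n}\subset\cD^\umu_c$ be the thick subcategory generated by the $LP(w)$ such that $w$ has at most $n$ letters between $a$ and $b$. For a black word $v=v_1\dots v_n$, let $v^{\op}$ be its reverse and put
\[
g(v)=\prod_s\lambda_{a,v_s}\lambda_{b,v_s}\prod_{s<t}q^{-(\alpha_{v_s}|\alpha_{v_t})}.
\]
The following is the precise form of Theorem~\ref{C}.

\begin{thm}\label{thm:eigen}
The functor $\B_k$ maps $\cD^\umu_{\le n}$ onto $\cD^{s_k\umu}_{\le n}$. If $v$ has $n$ letters, then in the Verdier quotient by $\cD^{s_k\umu}_{\le n-1}$ we have
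\[
\B_kLP(u\,a\,v\,b\,u')\cong g(v)\,LP(u\,b\,v^{\op}a\,u')[n].
\]
Hence $\B_k^2$ shifts the generator $LP(uavbu')$ of the $n$-th subquotient by $g(v)^2[2n]$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:shuffle}(2), we may assume that $u$ and $u'$ are empty, and work before applying $L$. The case $n=0$ is clear from \eqref{eq:res}, so let $n\geq1$.

Filter the resolution \eqref{eq:res} of $\B_kP(avb)$ by $|\Inv(\phi)|$. A component of the differential that preserves $|\Inv(\phi)|$ has no crossing, so it equals its leading term. The subquotients are therefore sums of complexes $P(w_\pi)\otimes C_\pi$, suitably shifted. Here $C_\pi$ is the cellular complex computing the compactly supported cohomology of the union $W_\pi$ of the faces $\phi\subset U_\sigma$ with $\pi_\phi=\pi$.

We only need the orders $\pi$ for which all $n$ black strands lie between $b$ and $a$. The set $W_\pi$ is then defined by $y_a>y_b$ and by one inequality for each of the $n+1$ pairs of $\pi$-consecutive strands. This inequality is strict if the pair is in its natural order, and weak otherwise. So $W_\pi\cong\mathbb R^2\times\Delta_\pi$, where $\Delta_\pi$ is an $n$-simplex with the facets of the strict inequalities removed. The facet of the first pair, which contains $b$, is never removed.

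If some facet is removed, the union of the removed facets is contractible, and $C_\pi$ is exact. Otherwise $\pi$ is opposite to the natural order and $\Delta_\pi$ is a closed simplex. In that case $C_\pi$ has one-dimensional homology, in codimension $n$, and the grading shift is the degree $g(v)$ of the longest permutation.

This proves the formula, and shows that $\B_k$ maps $\cD_{\le n}$ into $\cD_{\le n}$. Since $\B_k$ is an equivalence, it maps onto $\cD_{\le n}$ by induction on $n$.
\end{proof}

\begin{cor}\label{cor:AK}
Let $\g=\mathfrak{sl}_m$ and $\umu=(\mu,V,\dots,V)$, where $\mu$ is any label and $V$ labels the vector representation.
\begin{enumerate}
\item For $k=1$, the non-zero subquotients have $0\le n\le m-1$. The $n$-th one is generated by objects that $\B_1^2$ shifts by $(\lambda_1\cdots\lambda_n)^2q^{2n}[2n]$.
\item For $k\ge2$, the non-zero subquotients have $n\in\{0,1\}$. They are generated by objects that $\B_k$ shifts by $1$ and by $q^2[1]$ respectively.
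\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $b$ has label $V$. By (K2) and \eqref{eq:onecolor}, the idempotent $e(bv)$ vanishes in $\bar A_b$ unless $v=(1,2,\dots,n)$ with $n<m$. Reflect diagrams in a vertical axis, changing the sign of the crossings of equal letters. We find that, unless $v=(n,\dots,2,1)$, the module $P(vb)$ is a summand of a sum of shifts of modules $P(v'bv'')$ with $v''$ non-empty. Thus only $v=(n,\dots,1)$ survives in the $n$-th subquotient, and $g(v)=\lambda_{a,1}\cdots\lambda_{a,n}q^n$. If $a$ also has label $V$, then $v$ must also equal $(1,\dots,n)$, so $n\le1$.
\end{proof}

Up to normalization, these are the eigenvalues in the Ariki--Koike action of \cite{LV}. For $m=2$, dividing the values in (1) by $\lambda$ gives the roots $\lambda^{-1}$ and $\lambda q^2$ of the quadratic blob relation in \cite{LNV}.

\section{Comparison with dg-enhanced KLRW algebras}\label{sec:comp}

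\subsection{Finite-dimensional quotients}

\begin{lem}\label{lem:fd}
Take arbitrary polynomials $f_{a,i}$ over a field. Suppose that $\bar A_{\sigma'}$ is finite-dimensional in each depth, for every initial segment $\sigma'$ of $\sigma$. Then $LP(w)\simeq\bar A_\sigma e(w)$ for all $w$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:L}(3), we must show that $LP(w)$ has no higher homology. We use induction on the length of $w$. Appending a color is an exact operation.

Let $w=w'i$, and let $M\simeq LP(w')$ be a module. By \eqref{eq:F}, the only possible higher homology of $LP(w)$ is a submodule $N$ of $P(i)\circ M$. It is finitely generated and killed by $\ev$, so it is finite-dimensional. The sum $\zeta$ of all the dots is central. It acts on each summand $\psi_z(\Bbbk[x]\otimes M)$ of $P(i)\circ M$ as $x+\zeta_M$. Looking at leading terms in $x$, we see that $P(i)\circ M$ is torsion-free over $\Bbbk[\zeta]$. Hence $N=0$.
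\end{proof}

If all the labels are integrable, $\bar A_\sigma$ is Webster's algebra, which is finite-dimensional in each depth \cite[\S4]{Web}. Lemmas \ref{lem:fd} and \ref{lem:crit} then give the first claim of Theorem~\ref{D}.

\subsection{The algebras of Lacabanne, Naisse and Vaz}
Let $\g=\slt$ and $\umu=(\lambda,N_1,\dots,N_r)$. Fix the number $h$ of black strands, and write $A=A_\sigma$ and $T=T^{\lambda,\uN}_h$. The algebra $T$ is obtained from the affine KLRW algebra for $\uN$ by adjoining a \emph{nail}, of homological degree $1$ and $\Gamma$-degree $\lambda^2$. We use two results of \cite{LNV}.
\begin{itemize}
\item[(T1)] The algebra $T$ lives in homological degrees $0,\dots,h$. It is free of finite rank over $Z$, which is central. This follows from the basis of \cite[Theorem 3.11]{LNV}.
\item[(T2)] For each $N\geq0$ there is a differential $d_N$ that sends the nail to $x_1^N$ and the other generators to $0$. Its homology is concentrated in degree $0$, where it is Webster's finite-dimensional algebra for $(N,\uN)$ \cite[Theorem 3.13]{LNV}.
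\end{itemize}

\begin{proof}[Proof of the second claim of Theorem~\ref{D}]
Choose $l\ge h$. Let $\Omega=\Bbbk[t_0,\dots,t_l]$ with $\deg t_j=\lambda^2q^{-2j}$, and put $f=\sum_jt_jx^j$. Let $A^f$ be the affine KLRW algebra over $\Omega$ in which the polynomial $0$ of the first color is replaced by $f$ (Remark~\ref{rem:base}). Let $T^f$ be the dg-algebra $T\otimes\Omega$ with differential $\sum_jt_jd_j$. The presentation of $A^f$ and Proposition~\ref{prop:L}(3) give
\[
H_0(T^f)=\bar A^f=H_0(LA^f).
\]

We claim that neither $T^f$ nor $LA^f$ has higher homology. By (T1) and Proposition~\ref{prop:L}(3), both are complexes of finite free $\Omega\otimes Z$-modules in degrees $0,\dots,h$. By Lemma~\ref{lem:acyc}, it suffices to check the claim over each residue field of $\Omega$ in which $f\ne0$.

Over such a field, let $N$ be the degree of $f$, and grade $T$ by setting $\lambda=q^N$. This grading is bounded below. The differential is a non-zero multiple of $d_N$ plus terms that lower the degree. By (T2), the specialization of $T^f$ has no higher homology, and its $H_0$ is finite-dimensional. The same holds for every initial segment of $\uN$ and every number of black strands. So Lemma~\ref{lem:fd} applies over this field. The complex of Proposition~\ref{prop:L}(3) still represents $L$ after base change, since its part under $\ev$ is a bounded exact complex of free $\Omega$-modules. This proves the claim.

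Let $\mathbb K$ be the Koszul dg-algebra resolving $\Bbbk$ over $\Omega$. We obtain maps of $\Gamma$-graded dg-algebras
\[
A\xleftarrow{\ \simeq\ }A^f\otimes_\Omega\mathbb K\longrightarrow\bar A^f\otimes_\Omega\mathbb K\xleftarrow{\ \simeq\ }T^f\otimes_\Omega\mathbb K\xrightarrow{\ \simeq\ }(T,0).
\]
The target of the second map is killed by $\ev$. Its cone lies in $\cV$, because $\bar A^f\simeq LA^f$. By Lemma~\ref{lem:crit}, $\D(T,0)$ is equivalent to the part of $\cD^\umu$ with $h$ black strands.

Setting $t_{l+1}=0$ maps the diagram for $l+1$ to the diagram for $l$, so the equivalence does not depend on $l$. All the maps commute with adding a black strand on the right. Hence the equivalences intertwine the restriction functors and their left adjoints. Finally, our grading shift in $\E$ is the one used in \cite{LNV}.
\end{proof}

\appendix
\section{Homological toolbox}

\subsection{Localization at an idempotent}\label{app:loc}
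Let $A$ be a dg-algebra and $e$ a closed idempotent of degree $0$. Let $\cV\subset\D(A)$ be the localizing subcategory generated by $Ae$, and let $\cD=\cV^\perp=\{M:eM\simeq0\}$. The inclusion of $\cD$ has a left adjoint $L$ with kernel $\cV$, and $LA$ is a compact generator of $\cD$ \cite{Nee}. The map $M\to LM$ is characterized by having its target in $\cD$ and its cone in $\cV$.

\begin{lem}\label{lem:crit}
Let $A\to A'$ be a map of dg-algebras which, as a map of left $A$-modules, is $A\to LA$. Then restriction is an equivalence $\D(A')\to\cD$.
\end{lem}

\begin{proof}
Restriction preserves coproducts and sends $A'$ to a compact generator of $\cD$. It is fully faithful on this generator, because $\RHOM_A(A',A')\simeq\RHOM_A(A,A')=A'$.
\end{proof}

\subsection{Filtered resolutions}\label{app:filt}
All our filtrations are increasing, exhaustive and bounded below. A filtered complex with exact associated graded is exact.

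Let $M$ be a filtered $A$-module. Suppose that $\gr M$ has a finite homogeneous resolution by sums of shifts of modules $\gr(Ae)$, for idempotents $e$ of filtration degree $0$. This resolution is the associated graded of a filtered resolution of $M$. To see this, lift the images of the generators in degree $0$. The resulting map to $M$ is surjective on associated graded modules. Hence it is surjective, and the associated graded of its kernel is the kernel of the original map. Repeat with this kernel.

\subsection{An acyclicity criterion}

\begin{lem}\label{lem:acyc}
Let $\Omega=\Bbbk[t_0,\dots,t_l]$, and let $Z$ be a polynomial ring over $\Bbbk$ in finitely many variables. Let $C$ be a complex of finite free $\Omega\otimes Z$-modules in degrees $0,\dots,h$, with $h\le l$. Suppose that the fiber of $C$ at every prime of $\Omega$ other than $(t_0,\dots,t_l)$ has no higher homology. Then $C$ has no higher homology.
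\end{lem}

\begin{proof}
Otherwise, let $\mathfrak P$ be a minimal prime in the support of $H_{>0}(C)$. A finite complex of finite modules that are flat over the base is exact in positive degrees at any point where its fiber is \cite[Tag 00MI]{Stacks}. So $\mathfrak P$ contains all the $t_j$, and the local ring at $\mathfrak P$ has depth greater than $h$. The higher homology of $C_{\mathfrak P}$ has finite length. The acyclicity lemma \cite[Lemme 1.8]{PS} says that it must then vanish, which is a contradiction.
\end{proof}

\end{document}
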